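\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\pf}{\noindent\emph{Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Meso-scale approximations of arbitrary order for solids with clouds of voids: sharp energy and pointwise estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an elastic solid with $N$ traction-free voids of arbitrary shape, lying in balls of radius $\eps$ whose centres are at least $2d$ apart. Maz'ya, Movchan and Nieves estimated the energy of the remainder in the dipole approximation for small $\eps/d$. We construct approximations of every order and prove that they converge geometrically in energy, uniformly in $N$, in the whole range $\eps<d$. We also estimate the displacement and the stress of the remainder pointwise. Examples show that the rates are optimal. In particular, the worst stress concentration in a dilute cloud grows like a power of $N$ with exponent of order $(\eps/d)^3$.
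\end{abstract}

\section{Introduction}

A meso-scale approximation represents the field in a densely perforated body by model solutions for the separate defects, with coefficients found from a linear algebraic system. Periodicity is not needed. The method was developed for the Laplacian in \cite{MM,MMN11}, for rigid elastic inclusions in \cite{MMN14} and for transmission problems in \cite{Nieves}; see also the monograph \cite{book}. Related point-interaction formulae for elastic waves are justified in \cite{CS}.

Our starting point is the paper \cite{MMN} by Maz'ya, Movchan and Nieves on elastic solids with traction-free voids. Its main theorem bounds the energy of the remainder in the dipole approximation by
\begin{equation}\label{old}
\mathrm{Const}\,\{\eps^{11}d^{-11}+\eps^5d^{-3}\}\,\|e(u)\|^2_{L_\infty(\Omega)},
\end{equation}
where $e(u)$ is the strain in the solid without voids. It assumes that $\eps<c\,d$ with $c$ small, and that the cloud is at a distance of order one from the exterior boundary and from the load. The bound (\ref{old}) does not tend to zero at a fixed ratio $\eps/d$, and no pointwise estimate of the remainder is proved there.

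Similar problems have been studied for rigid particles in Stokes flow by the method of reflections. Niethammer and Schubert \cite{NS} assume that the volume fraction multiplied by $\log N$ is small. Hillairet and Wu \cite{HW} and G\'erard-Varet and Hillairet \cite{GH} avoid the logarithm by comparing the dipole sums with a Calder\'on--Zygmund operator; we use this idea in Appendix B. For spheres, H\"ofer \cite{Hofer} proves convergence of the reflections in $\dot W^{1,q}$, $q<\infty$, and in $L_\infty$ at small volume fraction, and convergence of a relaxed iteration in energy without smallness.

Multipole systems for bodies of general shape go back to the T-matrix method \cite{Waterman}, and higher elastic moments are treated in \cite{AK}. Hassan and Stamm \cite{HS} prove error bounds independent of $N$ for a Galerkin method for dielectric spheres, and \cite{SX} gives such a discretisation for elastic spheres. For a fixed configuration of acoustic scatterers, geometric convergence is proved for discs in \cite{FDW} and for spheres by Zhang and Lai \cite{ZL}. The convergence factor $\eps/(2d-\eps)$, and the splitting of the truncation error used in Lemma \ref{trunc}, appear in \cite{ZL} in that setting. Here the shapes are arbitrary, the constants are independent of both $N$ and the order, and the estimates include the maximum of the stress.

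Let $\Omega\subset\R^3$ be a bounded smooth domain. The voids $\omega_1,\dots,\omega_N$ are smooth open sets with connected exteriors, and $\Omega_N=\Omega\setminus\bigcup_j\overline{\omega_j}$. With $L$ the Lam\'e operator, $T_n$ the traction operator and $f\in L_\infty(\Omega)$ the body force, the displacement solves
\begin{equation}\label{bvp}
Lu_N+f=0\ \text{ in }\Omega_N,\qquad u_N=0\ \text{ on }\partial\Omega,\qquad T_nu_N=0\ \text{ on }\partial\omega_j,\ 1\le j\le N.
\end{equation}
Write $B_j(r)$ for the ball of radius $r$ centred at a point $O_j$. We assume that
\begin{equation}\label{geom}
\omega_j\subset B_j(\eps),\qquad |O_j-O_k|\ge2d\ \ (j\ne k),\qquad B_j(\ell)\subset\Omega\setminus\operatorname{supp}f\ \ \text{for some }\ell\ge2d .
\end{equation}
The setting of \cite{MMN} corresponds to $\ell$ of order one. If $\ell=2d$, the cloud may extend throughout the solid.

Fix an order $m\ge1$. Let the $3(m+1)^2-6$ columns of the matrix $\Xi(x)$ form a basis, modulo rigid displacements, of the polynomial solutions of $Lv=0$ of degree at most $m$. Let $\bD$ be the differential operator with constant coefficients that reads off Taylor coefficients in this basis. Thus the Taylor polynomial of degree $m$ of a solution $v$ at a point $y$ is $\Xi(x-y)(\bD v)(y)$, up to a rigid displacement. The approximation is built from:
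\begin{enumerate}
\item the solution $u$ in $\Omega$ without voids;
\item Green's tensor $G$ of $\Omega$ and its regular part $H$;
\item the multipole fields $\bQ^{(k)}$, which solve the homogeneous Lam\'e system outside $\omega_k$, decay at infinity, and have the same tractions on $\partial\omega_k$ as $\Xi(x-O_k)$;
\item the symmetric matrices $\bM^{(k)}$ of multipole moments, defined in (\ref{QM}).
\end{enumerate}
Set $G_{jk}=G$ for $j\ne k$ and $G_{jj}=-H$. Define the block vector $\bV$ and the block matrices $\bM$, $\bS$ by
\[
\bV^{(j)}=(\bD u)(O_j),\qquad \bM=\operatorname{diag}\{\bM^{(1)},\dots,\bM^{(N)}\},\qquad
\bS_{jk}=\bD_x\big(\bD_zG_{jk}(z,x)\big)^T\Big|_{x=O_j,\;z=O_k}.
\]
Finally, fix $0<\theta<1$ and $1<\gamma\le2-\theta$, and put
\[
\delta=\frac\eps d,\qquad \kappa=\frac{\gamma\eps}{2d-\eps},\qquad \kappa_0=\frac{\gamma\eps}{\ell},\qquad
\rho_m=\kappa_0^m+\delta^3\kappa^m,\qquad U=\|e(u)\|_{L_\infty(\Omega)}.
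\]
For $\delta\le\theta$ we have $\kappa_0\le\kappa$ and $\delta/2\le\kappa\le\delta$.

Our \textbf{main result} is the following.

\begin{thm}\label{main}
There are positive constants $c_0,c_1,A$, depending only on $\Omega$, the Lam\'e moduli, $\theta$ and $\gamma$, with the following property. Let
\begin{equation}\label{cond}
\eps\le\theta d\qquad\text{and}\qquad\delta^3\kappa^m\le c_0 .
\end{equation}
Then the system
\begin{equation}\label{sys}
-\bV=(I+\bS\bM)\bC
\end{equation}
has a unique solution $\bC=(\bC^{(k)})_{k=1}^N$, and the remainder in
\begin{equation}\label{approx}
u_N(x)=u(x)+\sum_{k=1}^N\Big\{\bQ^{(k)}(x)-\big(\bD_zH(z,x)\big)^T\Big|_{z=O_k}\bM^{(k)}\Big\}\bC^{(k)}+R_N(x)
\end{equation}
satisfies
\begin{align}
\int_{\Omega_N}\sigma(R_N):e(R_N)\,dx&\le C\,N\eps^3\rho_m^2\,U^2,\label{E}\\
\sup_{\Omega_N}|\nabla R_N|&\le C\,N^{\beta}\rho_m\,U,\qquad\beta=\min\{1/2,\,A\delta^3\},\label{S}
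\end{align}
and $\sup_{\Omega_N}|R_N|\le C\eps N^{1/2}\rho_mU$. If $\delta\le c_1$, then
\begin{equation}\label{U}
\sup_{\Omega_N}|R_N|\le C\,\eps\,(1+\delta^2N^{1/3})\,\rho_m\,U\le C\,(\eps+\delta^3)\,\rho_m\,U .
\end{equation}
The constants $C$ are independent of $\eps,d,\ell,N,m$ and $f$. In $(\ref{E})$ the constant is independent of the shapes of the voids. In the pointwise estimates it depends on them only through the number $\Lambda$ in $(\ref{Lambda})$.

For $m=1$ and $\delta\le c_1$, all these assertions remain true if the diagonal blocks of $\bS$ are replaced by zero.
\end{thm}

The last case is exactly the approximation of \cite{MMN}. Since $N\le Cd^{-3}$, for $\ell\asymp1$ and fixed $m$ the right-hand side of (\ref{E}) is at most
\[
C\,\{\eps^{2m+9}d^{-2m-9}+\eps^{2m+3}d^{-3}\}\,U^2 ,
\]
which is (\ref{old}) when $m=1$. No lower bound on the dipole matrices is needed.

The second condition in (\ref{cond}) holds for all $m$ when $\delta$ is small, and for all $m\ge m_0(\theta)$ when $\delta\le\theta$. It excludes only cases in which $\rho_m$ is not small; in those cases (\ref{E}) and (\ref{S}) hold with $\bC=0$. Hence every ratio $\eps/d<1$ is covered.

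The estimates cannot be improved.

\begin{thm}\label{sharp}
Let $\Omega=\{|x|<4\}$ and $\ell=1$.

\emph{(a)} Fix $m\ge1$. There is $c>0$ such that, for all sufficiently small $\delta$ and $d$, each of the inequalities
\begin{equation}\label{lower}
\int_{\Omega_N}\sigma(R_N):e(R_N)\,dx\ge cN\eps^3\rho_m^2,\qquad
\sup|e(R_N)|\ge cN^{c\delta^3}\rho_m,\qquad
\sup|R_N|\ge c(\eps+\delta^3)\rho_m
\end{equation}
holds for some load with $U\asymp1$ and some cloud of $N\asymp d^{-3}$ spherical voids. The first two hold for every choice of the coefficients $\bC^{(k)}$ in $(\ref{approx})$.

\emph{(b)} Let $0<\delta<1$, $0<\kappa'<\delta/(2-\delta)$, and let $d$ be small. There are a load and two spherical voids for which no choice of coefficients gives $\|e(R_N)\|_{L_2(\Omega_N)}=O(\kappa'^{\,m})$ as $m\to\infty$.
\end{thm}

Thus (\ref{old}) is optimal for the dipole approximation, and $\gamma$ cannot be taken below $1$. Moreover, however small the fixed ratio $\eps/d$ is, no approximation of fixed order is uniform in the stress as $N\to\infty$.

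Section \ref{s2} fixes the notation and Section \ref{s3} describes the model fields. Section \ref{s4} relates (\ref{approx}) to an exact representation of $u_N$, and Section \ref{s5} treats the algebraic system. The energy estimate is proved in Section \ref{s6} and the pointwise estimates in Section \ref{s7}. Section \ref{s8} contains the examples that prove Theorem \ref{sharp}, and Section \ref{s9} lists open questions. Appendices A and B contain a bound for Taylor remainders and a bound for the dipole interaction.

\section{Geometry and notation}\label{s2}

The Lam\'e moduli satisfy $\mu>0$ and $3\lambda+2\mu>0$. We write
\[
e(v)=\tfrac12(\nabla v+\nabla v^T),\qquad \sigma(v)=\lambda\operatorname{tr}e(v)\,I+2\mu e(v),\qquad Lv=\operatorname{div}\sigma(v),\qquad T_nv=\sigma(v)n ,
\]
where on $\partial\omega_j$ the normal $n$ points into the void. The form $a_{\mathcal O}(v,w)=\int_{\mathcal O}\sigma(v):e(w)\,dx$ satisfies $a_{\mathcal O}(v,v)\asymp\|e(v)\|^2_{L_2(\mathcal O)}$. A field is called \emph{regular} in an open set if $Lv=0$ there. Up to Section \ref{s7}, the letters $C,c$ denote positive constants with the dependence stated in Theorem \ref{main}.

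Fix $t>1$ with $t^2<2\gamma/(1+\gamma)$, and put $D=t^2\eps/\kappa$ and $D_0=t^2\eps/\kappa_0$. Since $t^2<\gamma$, $\gamma\theta<1$ and $D+t^2\eps\le t^2(1+1/\gamma)d$, we have
\begin{equation}\label{radii}
t^2\eps<d,\qquad D+t^2\eps\le(2-c)d,\qquad D_0\le(1-c)\ell .
\end{equation}
Set $r_{jk}=|O_j-O_k|$ for $j\ne k$ and $r_{jj}=\ell$. The balls $B_k(d)$ are disjoint, so for $a>3$ and $r\ge d$,
\begin{equation}\label{sums}
\sum_kr_{jk}^{-a}\le Cd^{-a},\qquad \sum_k(|x-O_k|+r)^{-a}\le Cd^{-3}r^{3-a}.
\end{equation}

Let $X_j$ be the Banach space of regular fields in $B_j(t\eps)$ with bounded strain, taken modulo rigid displacements, with the norm
\[
[v]_j=\sup_{B_j(t\eps)}|e(v)| .
\]
For $v=(v_j)\in X=X_1\times\dots\times X_N$ put $\|v\|_s=(\sum_j[v_j]_j^s)^{1/s}$. The same symbol denotes the corresponding operator norm. We shall use Schur's test: a block operator whose row and column sums of norms are at most $M$ has norm at most $M$ for every $s$.

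Let $\Pi_jv$ be the Taylor polynomial of $v$ of degree $m$ at $O_j$, and let $\Pi$ act on $X$ componentwise. If $0<\varkappa\le1$ and $v$ is regular in $B=B_j(t^2\eps/\varkappa)$, then by Appendix A
\begin{equation}\label{tail}
[v-\Pi_jv]_j\le C\varkappa^m\sup_B|e(v)|,\qquad [v-\Pi_jv]_j\le C\eps\varkappa^{m-1}\sup_B|\nabla e(v)| ,
\end{equation}
with $C$ independent of $m$. Taking $\varkappa=1$ gives
\begin{equation}\label{Pi}
[\Pi_jv]_j\le C\sup_{B_j(t^2\eps)}|e(v)| .
\end{equation}

\section{Model fields}\label{s3}

\noindent1. \emph{The unperturbed displacement.} The field $u$ solves $Lu+f=0$ in $\Omega$ and vanishes on $\partial\Omega$. It is regular in each $B_j(\ell)$. We also write $u$ for the element of $X$ formed by its restrictions.

\medskip\noindent2. \emph{Green's tensor.} We have $G=\Gamma-H$ and $G(z,x)=G(x,z)^T$, where $\Gamma(z,x)=\Gamma(z-x)$ and
\begin{equation}\label{Kelvin}
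\Gamma_{ij}(y)=\frac1{4\pi\mu}\Big(\frac{\delta_{ij}}{|y|}-\frac{\lambda+\mu}{2(\lambda+2\mu)}\,\partial_i\partial_j|y|\Big).
\end{equation}
In a bounded smooth domain, for all $a,b\ge0$ and all $x,z\in\Omega$,
\begin{equation}\label{G}
|\nabla_z^a\nabla_x^bG(z,x)|\le C|x-z|^{-1-a-b},\qquad
|\nabla_z^a\nabla_x^bH(z,x)|\le C\big(|x-z|+\operatorname{dist}(z,\partial\Omega)\big)^{-1-a-b},
\end{equation}
with $C$ depending also on $a,b$. The first estimate is classical \cite{Sol}. It implies the second when $|x-z|\ge\frac12\operatorname{dist}(z,\partial\Omega)$. For the remaining $x$, apply Somigliana's formula to the regular field $\nabla_z^aH(z,\cdot)$ in the ball $|x-z|<\frac34\operatorname{dist}(z,\partial\Omega)$. Together with (\ref{radii}), this gives
\begin{equation}\label{Gjk}
|\nabla_z^a\nabla_x^bG_{jk}(z,x)|\le Cr_{jk}^{-1-a-b}\quad\text{on }B_k(D)\times B_j(t^2\eps)\text{ and on }B_k(t^2\eps)\times B_j(D).
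\end{equation}

\noindent3. \emph{The response of one void.} For $v\in X_j$, let $Q_jv$ be the regular field in $\R^3\setminus\overline{\omega_j}$ that decays at infinity and satisfies $T_n(v+Q_jv)=0$ on $\partial\omega_j$. Define the symmetric form
\[
b_j(v,w)=a_{\omega_j}(v,w)+a_{\R^3\setminus\omega_j}(Q_jv,Q_jw).
\]
Matrix arguments are treated column by column. With $\Xi_k=\Xi(\cdot-O_k)$, the multipole fields and moments are
\begin{equation}\label{QM}
\bQ^{(k)}=-Q_k\Xi_k,\qquad \bM^{(k)}=-b_k(\Xi_k,\Xi_k).
\end{equation}
Let $\Lambda$ be the least number such that, for all $j$ and all $v\in X_j$,
\begin{equation}\label{Lambda}
\eps^{-1}|Q_jv|+|\nabla Q_jv|\le\Lambda[v]_j\quad\text{in }B_j(t^2\eps)\setminus\overline{\omega_j}.
\end{equation}
It is finite by elliptic regularity and depends only on the scaled sets $\eps^{-1}(\omega_j-O_j)$. It stays bounded if, for example, these are rotations of finitely many smooth shapes. It is used only in the pointwise upper bounds.

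\begin{lem}\label{one}
For $v,w\in X_j$ and $\phi\in H^1(B_j(t\eps)\setminus\overline{\omega_j})$,
\begin{align}
\Big|\int_{\partial\omega_j}T_nv\cdot\phi\,ds\Big|&\le C\eps^{3/2}[v]_j\,\|e(\phi)\|_{L_2(B_j(t\eps)\setminus\omega_j)},\label{trace}\\
|b_j(v,w)|&\le C\eps^3[v]_j[w]_j,\label{b}
\end{align}
with $C$ independent of the shape of $\omega_j$. Moreover, $Q_jv(x)=b_j(v,\Gamma(\cdot,x))$ for $|x-O_j|>t\eps$.
\end{lem}

\pf The tractions $T_nv$ are self-equilibrated, so we may subtract a rigid displacement from $\phi$. By Korn's inequality in the shell $S=\{\eps<|x-O_j|<t\eps\}$, we may then assume $\|\phi\|_{L_2(S)}\le C\eps\|e(\phi)\|_{L_2(S)}$. Take $\chi\in C_0^\infty(B_j(t\eps))$ with $\chi=1$ on $B_j(\eps)$ and $|\nabla\chi|\le C/\eps$. The integral in (\ref{trace}) equals $a_{B_j(t\eps)\setminus\omega_j}(v,\chi\phi)$, and (\ref{trace}) follows. The choice $\phi=Q_jv$ gives $\|e(Q_jv)\|_{L_2}\le C\eps^{3/2}[v]_j$, and hence (\ref{b}).

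If $\psi$ is the $i$th column of $\Gamma(\cdot,x)$, Somigliana's formula gives
\[
(Q_jv)_i(x)=\int_{\partial\omega_j}(\psi\cdot T_nQ_jv-Q_jv\cdot T_n\psi)\,ds
=\int_{\partial\omega_j}(-\psi\cdot T_nv+Q_jv\cdot T_nQ_j\psi)\,ds=b_j(v,\psi).
\]
This proves the last assertion.\qed

The next lemma separates the incident part of a field from its scattered part.

\begin{lem}\label{sep}
Let $w=h+Q_jv$ in the shell $S_j=\{t\eps<|x-O_j|<t^2\eps\}$, where $h$ is regular in $B_j(t^2\eps)$. Then
\[
\sup_{B_j(t\eps)}(|h|+\eps|\nabla h|)\le C\eps^{-3/2}\|w\|_{L_2(S_j)},\qquad [h]_j\le C\eps^{-3/2}\|e(w)\|_{L_2(S_j)} .
\]
\end{lem}

\pf By scaling, let $\eps=1$. Take $\chi\in C_0^\infty(B_j(t^2))$ equal to $1$ near $\overline{B_j(t)}$. The field $F=\chi h-(1-\chi)Q_jv$ is smooth in $\R^3$ and decays at infinity. We have $LF=L(\chi w)$ in $S_j$ and $LF=0$ elsewhere. Hence
\[
h(x)=-\int_{S_j}\Gamma(x-y)\,L(\chi w)(y)\,dy,\qquad x\in B_j(t).
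\]
Since $Lw=0$, the expression $L(\chi w)$ is of first order in $w$, with coefficients supported in $\operatorname{supp}\nabla\chi$. Integration by parts gives the first estimate. For the second, subtract a rigid displacement from both $w$ and $h$, and use Korn's inequality in $S_j$.\qed

\section{The meso-scale approximation and its remainder}\label{s4}

For $w\in X_k$ put $Z_kw=Q_kw-b_k(w,H(\cdot,x))$. This field is regular in $\Omega\setminus\overline{\omega_k}$. By Lemma \ref{one} it equals $b_k(w,G(\cdot,x))$ for $|x-O_k|>t\eps$, so it vanishes on $\partial\Omega$. By (\ref{G}), (\ref{b}) and (\ref{Lambda}),
\begin{equation}\label{Z}
|\nabla^iZ_kw(x)|\le C\eps^3[w]_k\,(|x-O_k|+\eps)^{-2-i},\qquad i=0,1 .
\end{equation}
For $|x-O_k|\ge t^2\eps$ this holds for every fixed $i$, and without the use of $\Lambda$.

For $v\in X$ let $Zv=\sum_kZ_kv_k$. Define block operators $K$ and $K^{(m)}$ on $X$ by
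\[
K_{jk}w=b_k\big(w,G_{jk}(\cdot,x)\big),\qquad K^{(m)}_{jk}w=\Pi_j\,b_k\big(w,\Pi_kG_{jk}(\cdot,x)\big).
\]
Here $\Pi_k$ acts on the first argument of $G_{jk}$, and $\Pi_j$ acts on $x$. The field $(Kv)_j$ is regular in $B_j(t^2\eps)$, and
\begin{equation}\label{local}
Zv=Q_jv_j+(Kv)_j\ \text{ in }B_j(t^2\eps)\setminus\overline{\omega_j},\qquad T_nZv=-T_n(v-Kv)_j\ \text{ on }\partial\omega_j .
\end{equation}

\begin{lem}\label{rep}
Suppose that $v\in X$ solves $v=u+Kv$. Then $u_N=u+Zv$. Given any coefficients $\bC^{(k)}$, put $p_k=-\Xi_k\bC^{(k)}$. Then the remainder in $(\ref{approx})$ is
\begin{equation}\label{R}
R_N=Z(v-p)-Y,\qquad Y(x)=\sum_kb_k\big(p_k,(I-\Pi_k)H(\cdot,x)\big),
\end{equation}
and for $x\in\Omega$,
\begin{equation}\label{Y}
|\nabla^iY(x)|\le C\eps^4\kappa_0^{m-1}\sum_k[p_k]_k\,(|x-O_k|+\ell)^{-3-i},\qquad i=0,1 .
\end{equation}
The system $(\ref{sys})$ is equivalent to $p=\Pi u+K^{(m)}p$.
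\end{lem}

\pf By (\ref{local}), $u+Zv$ solves (\ref{bvp}). By (\ref{QM}), $Q_kp_k=\bQ^{(k)}\bC^{(k)}$, and
\[
b_k(p_k,\Pi_kF)=(\bD F)(O_k)^T\,\bM^{(k)}\bC^{(k)}
\]
for any matrix $F$ with regular columns. Taking $F=H(\cdot,x)$ shows that the sum in (\ref{approx}) equals $Zp+Y$, which gives (\ref{R}). Taking $F=G_{jk}(\cdot,x)$ gives $K^{(m)}_{jk}p_k=\Xi_j\bS_{jk}\bM^{(k)}\bC^{(k)}$, and hence the stated equivalence.

For $z\in B_k(D_0)$ we have $|x-z|+\operatorname{dist}(z,\partial\Omega)\ge c(|x-O_k|+\ell)$, by (\ref{radii}). Thus (\ref{Y}) follows from (\ref{b}), (\ref{G}) and the second inequality in (\ref{tail}) with $\varkappa=\kappa_0$.\qed

We call $v_j$ the \emph{incident field} of the void $\omega_j$.

\section{Solvability of the algebraic system}\label{s5}

The exact operator is inverted first. This step requires no smallness of $\delta$.

\begin{lem}\label{stab}
Let $\eps\le\theta d$. For every $w\in X$,
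\begin{equation}\label{stabest}
\|e(Zw)\|_{L_2(\Omega_N)}\le C\eps^{3/2}\|w-Kw\|_2,\qquad \|w\|_2\le C\|w-Kw\|_2 .
\end{equation}
The operator $I-K$ is invertible on $X$.
\end{lem}

\pf Put $g=w-Kw$. The field $Zw$ is regular in $\Omega_N$ and vanishes on $\partial\Omega$. By (\ref{local}) and (\ref{trace}),
\[
a_{\Omega_N}(Zw,Zw)=-\sum_j\int_{\partial\omega_j}T_ng_j\cdot Zw\,ds\le C\eps^{3/2}\|g\|_2\,\|e(Zw)\|_{L_2(\Omega_N)} .
\]
This is the first estimate. By (\ref{local}) and Lemma \ref{sep}, $[(Kw)_j]_j\le C\eps^{-3/2}\|e(Zw)\|_{L_2(S_j)}$. The shells $S_j$ are disjoint, so $\|Kw\|_2\le C\|g\|_2$, and the second estimate follows.

Each $K_{jk}$ maps $X_k$ boundedly to fields that are regular in the larger ball $B_j(t^2\eps)$. Hence $K$ is compact, and the Fredholm alternative applies.\qed

\begin{lem}\label{trunc}
We have $\|K_{jk}-K^{(m)}_{jk}\|\le C\eps^4\kappa^{m-1}r_{jk}^{-4}$. Consequently $\|K-K^{(m)}\|_s\le C\delta^3\kappa^m$, with $C$ independent of $s\ge1$.
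\end{lem}

\pf Write
\begin{equation}\label{split}
(K_{jk}-K^{(m)}_{jk})w=(I-\Pi_j)\,b_k(w,G_{jk})+\Pi_j\,b_k\big(w,(I-\Pi_k)G_{jk}\big).
\end{equation}
To the first term apply the second inequality in (\ref{tail}) with $\varkappa=\kappa$, and then (\ref{b}). Its norm is at most
\[
C\eps^4\kappa^{m-1}[w]_k\sup_{B_k(t\eps)\times B_j(D)}|\nabla_z\nabla_x^2G_{jk}| .
\]
To the second term apply (\ref{Pi}), then (\ref{b}), and then (\ref{tail}) in the variable $z$. Its norm is at most
\[
C\eps^4\kappa^{m-1}[w]_k\sup_{B_k(D)\times B_j(t^2\eps)}|\nabla_z^2\nabla_xG_{jk}| .
\]
By (\ref{Gjk}), both suprema are at most $Cr_{jk}^{-4}$. Schur's test, (\ref{sums}) and $\delta\le2\kappa$ complete the proof.\qed

In Appendix B we prove that, with a constant $C_*$ independent of $s$,
\begin{equation}\label{CZ}
\|K\|_s\le C_*\,s\,\delta^3,\qquad 2\le s<\infty .
\end{equation}
Let $q=(2C_*\delta^3)^{-1}$ if this number is at least $6$, and let $q=2$ otherwise. Then $q\delta^3\le C$, and $1/q\le\beta$ if we take $A=6C_*$.

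\begin{lem}\label{solv}
Under $(\ref{cond})$, the system $(\ref{sys})$ is uniquely solvable, and for $2\le s\le q$,
\begin{equation}\label{coef}
\|v\|_s+\|p\|_s\le CN^{1/s}U,\qquad \|v-p\|_s+\|(I-K)(v-p)\|_s\le CN^{1/s}\rho_mU .
\end{equation}
For $m=1$ and $\delta\le c_1$ the same holds with the diagonal blocks of $\bS$ replaced by zero.
\end{lem}

\pf We have $\|(I-K)^{-1}\|_s\le C$ for $2\le s\le q$. For $q=2$ this is Lemma \ref{stab}, and otherwise (\ref{CZ}) gives $\|K\|_s\le1/2$. If $c_0$ is small, Lemma \ref{trunc} and a Neumann series give $\|(I-K^{(m)})^{-1}\|_s\le C$ as well. Every solution of $p=\Pi u+K^{(m)}p$ consists of polynomials, so (\ref{sys}) is uniquely solvable.

By (\ref{Pi}), $[\Pi_ju]_j\le CU$, which gives the first estimate. By (\ref{tail}) with $\varkappa=\kappa_0$, we have $[u-\Pi_ju]_j\le C\kappa_0^mU$. The second estimate now follows from Lemma \ref{trunc} and the identity
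\begin{equation}\label{err}
(I-K)(v-p)=(u-\Pi u)+(K-K^{(m)})p .
\end{equation}

By (\ref{Gjk}), deleting the diagonal blocks changes $K^{(1)}$ by an operator of norm at most $C(\eps/\ell)^3\le C\min\{\delta^3,\rho_1\}$. The same argument therefore applies when $\delta$ is small.\qed

\section{Energy estimate for the remainder}\label{s6}

We estimate the two terms in (\ref{R}). Lemmas \ref{stab} and \ref{solv} give
\[
\|e(Z(v-p))\|^2_{L_2(\Omega_N)}\le C\eps^3\|(I-K)(v-p)\|_2^2\le CN\eps^3\rho_m^2U^2 .
\]
By (\ref{Y}), the Cauchy inequality and (\ref{sums}),
\[
\int_\Omega|\nabla Y|^2dx\le C\eps^8\kappa_0^{2m-2}\,d^{-3}\ell^{-1}\sum_k[p_k]_k^2\int_{\R^3}\frac{dx}{(|x-O_k|+\ell)^4}
\le C\eps^3\delta^3\kappa_0^{2m}\|p\|_2^2 .
\]
Since $\|p\|_2^2\le CNU^2$, this proves (\ref{E}).

\section{Pointwise estimates and proof of Theorem \ref{main}}\label{s7}

Put $y_k=[v_k-p_k]_k+\kappa_0^m[p_k]_k$. By Lemma \ref{solv}, $\|y\|_s\le CN^{1/s}\rho_mU$ for $2\le s\le q$. By (\ref{R}), (\ref{Z}) and (\ref{Y}),
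\[
|\nabla^iR_N(x)|\le C\eps^3\sum_ky_k\,(|x-O_k|+\eps)^{-2-i},\qquad i=0,1 .
\]
Fix $x\in\Omega_N$ and number the centres by increasing distance from $x$. Comparing volumes gives $|x-O_k|\ge\frac12dk^{1/3}$ for $k\ge2$. Hence
\begin{equation}\label{two}
|\nabla R_N(x)|\le C\Big(y_1+\delta^3\sum_k\frac{y_k}k\Big),\qquad
|R_N(x)|\le C\eps\Big(y_1+\delta^2\sum_k\frac{y_k}{k^{2/3}}\Big).
\end{equation}

\emph{The stress.} Let $q'=q/(q-1)$. Since $(\sum_kk^{-q'})^{1/q'}\le q$, H\"older's inequality gives
\[
|\nabla R_N(x)|\le C(1+q\delta^3)\|y\|_q\le CN^{1/q}\rho_mU .
\]
This is (\ref{S}).

\emph{The displacement.} The Cauchy inequality in (\ref{two}) gives $|R_N|\le C\eps\|y\|_2\le C\eps N^{1/2}\rho_mU$. Now let $c_1$ be so small that $q\ge6$. Since $\sum_ky_kk^{-2/3}\le CN^{1/12}\|y\|_4$, we obtain
\[
|R_N(x)|\le C\eps\,(N^{1/q}+\delta^2N^{1/3})\,\rho_mU .
\]
If $N\le\delta^{-12}$, then $N^{1/q}\le\exp(24C_*\delta^3|\log\delta|)\le C$. If $N>\delta^{-12}$, then $N^{1/q}\le N^{1/6}\le\delta^2N^{1/3}$. This proves the first inequality in (\ref{U}), and the second follows from $N\le Cd^{-3}$. Theorem \ref{main} is proved.\qed

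The same arguments, applied to $u_N-u=Zv$, use only the bound for $v$ in (\ref{coef}) and so require only $\eps\le\theta d$. They give
\begin{equation}\label{conc}
\|e(u_N-u)\|^2_{L_2(\Omega_N)}\le CN\eps^3U^2,\qquad \sup_{\Omega_N}|\nabla(u_N-u)|\le CN^\beta U .
\end{equation}
This justifies the remark about $\bC=0$ made after Theorem \ref{main}.

\section{Illustration: spherical cavities and proof of Theorem \ref{sharp}}\label{s8}

In this section $\Omega=\{|x|<4\}$, $\ell=1$, and the centres lie in the unit ball. Except in Section \ref{rate}, the order $m$ is fixed and constants may depend on it. Then $\rho_m\asymp\eps^m+\delta^{m+3}$.

We take $u=\zeta u_0$ and $f=-Lu$. Here $u_0$ is a regular polynomial, and $\zeta\in C_0^\infty(\Omega)$ is radial and equals $1$ for $|x|\le2$. Put $P=\operatorname{diag}(1,-1,0)$ and $u_P(x)=Px$. Let $h_m$ be the homogeneous harmonic polynomial of degree $m+2$ of the form
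\[
h_m=(x_1^2-x_2^2)\big(x_3^m+\mathrm{const}\cdot(x_1^2+x_2^2)x_3^{m-2}+\cdots\big).
\]
With a large constant $C_1$ and a small constant $\varsigma>0$, we distinguish two cases:
\[
\text{I: }\ \eps^m\le C_1\delta^{m+3},\quad u_0=u_P;\qquad\qquad
\text{II: }\ \eps^m>C_1\delta^{m+3},\quad u_0=u_P+\varsigma\nabla h_m .
\]
Thus $\rho_m\asymp\delta^{m+3}$ in case I and $\rho_m\asymp\eps^m$ in case II.

\subsection{Preliminary estimates}

Define the functionals
\[
\cF_j(w)=\eps^m\,\partial_3^m\big(P:e(w)\big)(O_j).
\]
They vanish on polynomials of degree at most $m$.

\begin{lem}\label{low}
Let $\omega_j=B_j(\eps)$, let the coefficients in $(\ref{approx})$ be arbitrary, and put $E_j=\|e(R_N)\|_{L_2(B_j(t^2\eps)\setminus\omega_j)}$. Then
\[
\|e(v_j-p_j)\|_{L_2(\omega_j)}\le CE_j
\]
with $C$ independent of $m$. Moreover,
\[
|\cF_j(v_j)|\le C\eps^{-3/2}E_j,\qquad |\cF_j(v_j)|\le C\eps^{-1}\sup|R_N| .
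\]
\end{lem}

\pf By scaling, let $\eps=1$. Put $w=v_j-p_j$, so that $\cF_j(w)=\cF_j(v_j)$. By (\ref{R}), $R_N=Q_jw+h$ near $\omega_j$, with $h$ regular in $B_j(t^2)$. For the shell $S=B_j(t)\setminus\overline{\omega_j}$, Lemma \ref{sep} gives
\[
\|e(Q_jw)\|_{L_2(S)}\le CE_j,\qquad \sup_S|Q_jw|\le C\sup|R_N| .
\]
After subtracting a rigid displacement, extend $w|_{\omega_j}$ to $\tilde w\in H_0^1(B_j(t))$ with $\|\nabla\tilde w\|_{L_2}\le C\|e(w)\|_{L_2(\omega_j)}$. Since $T_nw=-T_nQ_jw$, we have $a_{\omega_j}(w,w)=a_S(Q_jw,\tilde w)$. This proves the first estimate. The second follows from it by interior regularity.

The representation formula for the traction problem in a ball gives $\cF_j(w)=\int_{\partial\omega_j}\phi\cdot T_nw\,ds$, with a smooth field $\phi$ independent of $w$. Extend $\phi$ to a decaying regular field outside $\omega_j$. Betti's formula gives $\cF_j(w)=-\int_{\partial\omega_j}T_n\phi\cdot Q_jw\,ds$, and the third estimate follows.\qed

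Let $b_0(E,E')$ be the value of the form $b_j$ for the unit ball on the linear fields $Ex$ and $E'x$, where $E,E'$ are symmetric. It is positive definite and invariant under rotations. Hence $b_0(P,E)=\alpha\,P:E$ for some $\alpha>0$. Put
\[
\Phi(y)=-\sum_{i,j,a,b}P_{ia}P_{jb}\,\partial_a\partial_b\Gamma_{ij}(y).
\]
This function is even and homogeneous of degree $-3$. At $y=e_3=(0,0,1)$ we have $(\partial_1^2+\partial_2^2)|y|^{-1}=-2$ and $(\partial_1^2-\partial_2^2)^2|y|=-4$. By (\ref{Kelvin}),
\begin{equation}\label{Phi}
\Phi(se_3)=\frac1{2\pi(\lambda+2\mu)|s|^3}>0 .
\end{equation}

Let $\omega_k=B_k(\eps)$. By (\ref{b}), $b_k(u_P,w)=\alpha\eps^3P:e(w)(O_k)+O(\eps^4\sup_{B_k(t\eps)}|\nabla e(w)|)$. Therefore, for $|x|\le1$ and $|x-O_k|\ge d$,
\begin{equation}\label{dip}
\nabla_x^i\big\{P:e(Z_ku_P)(x)-\alpha\eps^3\Phi(O_k-x)\big\}=O\big(\eps^4|x-O_k|^{-4-i}+\eps^3\big),
\end{equation}
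where the term $\eps^3$ comes from $H$. If $O_{j'}-O_j=\pm2de_3$, we call $j'$ the \emph{partner} of $j$. For small $\delta$ and $d$, (\ref{Phi}) and (\ref{dip}) give
\begin{equation}\label{partner}
|\cF_j(K_{jj'}u_P)|\ge c\,\delta^{m+3}.
\end{equation}
Finally, by (\ref{Gjk}) and Schur's test,
\begin{equation}\label{FK}
|\cF_j(K_{jk}w)|\le C\eps^{m+3}r_{jk}^{-m-3}[w]_k,\qquad
\Big(\sum_j|\cF_j((Kw)_j)|^2\Big)^{1/2}\le C\delta^{m+3}\|w\|_2 .
\end{equation}

\subsection{A lattice of pairs: the energy}\label{pairs}

Let $J$ be a large constant. Take the centres $Jd\,\nu\pm de_3$, where $\nu\in\mathbb Z^3$ and $|Jd\,\nu|\le1/2$, and let $\omega_j=B_j(\eps)$. Then $N\asymp d^{-3}$. By (\ref{CZ}) and (\ref{coef}), $\|v-u\|_2\le C\delta^3N^{1/2}$. We use the identity $v=u+Ku+K(v-u)$.

In case I, $\cF_j(u)=0$. The partner contributes (\ref{partner}) to $\cF_j((Ku)_j)$. By (\ref{FK}), all other terms together contribute at most $C\delta^{m+3}(J^{-m-3}+d^{m+3})$. The contribution of $K(v-u)$ has $\ell^2$ norm at most $C\delta^{m+6}N^{1/2}$.

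In case II, $\cF_j(u)=4\,m!\,\varsigma\eps^m$, while the contribution of $Kv$ has $\ell^2$ norm at most $C\delta^{m+3}N^{1/2}$.

If $J$ and $C_1$ are large and $\delta,d$ are small, we obtain in both cases
\[
\sum_j|\cF_j(v_j)|^2\ge cN\rho_m^2 .
\]
Lemma \ref{low} now gives the first inequality in (\ref{lower}), and also
\begin{equation}\label{locallow}
\sup|e(R_N)|\ge c\rho_m,\qquad \sup|R_N|\ge c\,\eps\rho_m .
\end{equation}
In case II we have $d^m>\delta^3$, so $N\le C\delta^{-9}$ and $N^{\delta^3}\le C$. Thus (\ref{locallow}) proves the second inequality in (\ref{lower}) in that case.

\subsection{A double cone of cavities: the stress}

It remains to prove the second inequality in (\ref{lower}) in case I. The cloud below is a discrete counterpart of the scale-invariant coefficients that produce singular solutions in Meyers' example \cite{Meyers}. All cavities are the balls $B_k(\eps)$.

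\emph{Adding cavities.} Suppose that a group $\cC$ of cavities is added to a cloud with displacement $u^-$, producing the displacement $u^+$. Let $K$, $Z$ and $v$ refer to the enlarged cloud. Put $g_k=u^-$ for $k\in\cC$ and $g_k=0$ otherwise. Let $\tilde v_k$ be the old incident field for the old cavities, and let $\tilde v_k=g_k$ for $k\in\cC$. Then $\tilde v-u-K\tilde v=-Kg$. By (\ref{stabest}) and (\ref{CZ}), the difference $\xi=v-\tilde v$ satisfies
\begin{equation}\label{add}
\xi=Kg+K\xi,\qquad \|\xi\|_2\le C\delta^3\|g\|_2,\qquad u^+-u^-=Zg+Z\xi .
\end{equation}

\emph{The cloud.} By (\ref{Phi}) there is $\eta\in(0,1/4]$ such that $\Phi(y)\ge c$ for $|y\pm e_3|\le\eta$. Let $r_n=4^{-n}r_0$, where $r_0$ is a small constant. Let $n_*$ be the largest $n$ with $r_n\ge Jd$, where $J$ is large. For $1\le n\le n_*$, the centres of the group $\cC_n$ are the points of $2d\mathbb Z^3$ in the two balls $|x\pm r_ne_3|\le\eta r_n$. Their number is comparable to $(r_n/d)^3$.

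Let $u^{(n)}$ be the displacement for the cloud $\cC_1\cup\dots\cup\cC_n$, with $u^{(0)}=u$. It is regular in $|x|\le r_n/2$, and this ball contains the balls $B_k(t^2\eps)$ of the next group. The cloud is invariant under the coordinate reflections and under the exchange of $x_1$ and $x_2$. The load is invariant under the former and changes sign under the latter. Hence
\[
e(u^{(n)})(0)=s_nP,\qquad s_0=1 .
\]
We claim that, for small $\delta$,
\begin{equation}\label{ind}
s_n\ge(1+c\delta^3)s_{n-1},\qquad \sup_{|x|\le r_n/2}|\nabla^ie(u^{(n)})|\le C'\delta^3s_nr_n^{-i},\quad i=1,m .
\end{equation}

The second inequality is trivial for $n=0$. Assume it for some $n<n_*$, and apply (\ref{add}) with $\cC=\cC_{n+1}$ and $r=r_{n+1}$. For $k\in\cC$ we have $[g_k-s_nu_P]_k\le C'\delta^3s_n$. For small $\delta$, therefore, $[g_k]_k\le3s_n$ and $\|\xi\|_2\le C\delta^3s_n(r/d)^{3/2}$. All centres satisfy $|O_k|\ge3r/4$. By (\ref{Z}), the Cauchy inequality and (\ref{sums}), for $|x|\le r/2$ and $i=0,1,m$,
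\begin{equation}\label{incr}
|\nabla^ie(Zg)|\le C\delta^3s_nr^{-i},\qquad
|\nabla^ie(Z\xi)|\le C\eps^3\|\xi\|_2\,d^{-3/2}r^{-3/2-i}\le C\delta^6s_nr^{-i},
\end{equation}
where $C$ is independent of $C'$. At the origin, (\ref{dip}) gives
\[
2(s_{n+1}-s_n)=\alpha\eps^3s_n\sum_{k\in\cC}\Phi(O_k)+O\big(\delta^3s_n(\delta+r_0^3+C'\delta^3)\big).
\]
The main term is at least $c\delta^3s_n$. If $r_0$ and $\delta$ are small, this proves the first inequality in (\ref{ind}) for $n+1$. The second follows from (\ref{incr}) and $r_n=4r$, once $C'$ is chosen with $C'/4+2C\le C'$.

The cloud has $N\asymp d^{-3}$ cavities, and $n_*\ge c\log N$ for small $d$. Thus
\begin{equation}\label{growth}
s:=s_{n_*}\ge N^{c\delta^3}.
\end{equation}

\emph{The central pair.} Finally, add two cavities $j,j'$ with centres $\pm de_3$. In (\ref{add}) we now have $\|\xi\|_2\le C\delta^3s$, and
\[
v_j=g_j+K_{jj'}g_{j'}+K_{jj}g_j+(K\xi)_j .
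\]
By (\ref{ind}), $|\cF_j(g_j)|\le CJ^{-m}\delta^{m+3}s$ and $[g_{j'}-su_P]_{j'}\le C\delta^3s$. Hence (\ref{partner}) and (\ref{FK}) give
\[
|\cF_j(v_j)|\ge\big(c-C(J^{-m}+\delta^3+d^{m+3})\big)\,\delta^{m+3}s\ge c\rho_mN^{c\delta^3}.
\]
Lemma \ref{low} yields the second inequality in (\ref{lower}).

The construction leading to (\ref{growth}) did not use the restriction $\eps^m\le C_1\delta^{m+3}$. Combining it with (\ref{conc}), we obtain the following.

\begin{coro}
Let $u_0=u_P$, and let $\delta$ and $d$ be small. Every cloud of $N$ cavities $B_k(\eps)$ with centres in the unit ball, at least $2d$ apart, satisfies $\sup|\sigma(u_N)|\le CN^{A\delta^3}$. Some such cloud with $N\asymp d^{-3}$ satisfies $\sup|\sigma(u_N)|\ge cN^{c\delta^3}$. Thus the stresses are bounded uniformly over all these clouds if and only if $\delta^3\log(1/d)$ is bounded.
\end{coro}

\subsection{Eccentric cavities: the displacement}

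In view of (\ref{locallow}), the third inequality in (\ref{lower}) will follow once we find a cloud with $\sup|R_N|\ge c\delta^3\rho_m$. Keep the centres of Section \ref{pairs}. Let $\omega_j$ be the ball of radius $\tau\eps$ centred at $z_j=O_j\pm\frac\eps2e_3$, where $\tau$ is a small constant and the signs are chosen below. Applying (\ref{b}) at the scale $\tau\eps$ gives
\begin{equation}\label{ecc}
b_j(w,w')=(\tau\eps)^3\big\{b_0\big(e(w)(z_j),e(w')(z_j)\big)+O(\tau[w]_j[w']_j)\big\}.
\end{equation}

Since $u$ has compact support, $\int G(z,x)f(x)\,dx=\int\Gamma(z,x)f(x)\,dx=u(z)$, and so $\int H(z,x)f(x)\,dx=0$. Therefore (\ref{R}) gives $\int f\cdot R_N\,dx=\sum_jb_j(v_j-p_j,u)$. We have $\|K\|_2\le C\delta^3$ and $\|p-u\|_2\le C(\delta^3+\rho_m)N^{1/2}$. Using (\ref{err}), we obtain
\begin{equation}\label{work}
\int f\cdot R_N\,dx=\sum_jb_j(u-\Pi_ju,u)+\sum_{j,k}b_j\big((K_{jk}-K^{(m)}_{jk})u,u\big)+O\big(N\eps^3\rho_m(\delta^3+\rho_m)\big).
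\end{equation}

In case I the first sum vanishes. Shift the two cavities of each pair towards each other. For $k=j'$, insert (\ref{ecc}) for both $b_j$ and $b_k$, and estimate the errors by means of (\ref{split}) as in Lemma \ref{trunc}. The corresponding term of the second sum equals
\[
\alpha^2(\tau\eps)^6\big\{\Delta+O\big((\tau+d^{m+3})\,d^{-3}\delta^m\big)\big\}.
\]
Here $\Delta$ is the difference between $\Phi(e_3)(2d-a-a')^{-3}$ and its Taylor polynomial of degree $m-1$ in each of $a$ and $a'$, evaluated at $a=a'=\eps/2$. All the Taylor coefficients are positive, so $\Delta\ge cd^{-3}\delta^m$. By the proof of Lemma \ref{trunc}, the terms with $k\ne j'$ add up to $O((\tau\eps)^6d^{-3}\delta^m(J^{-4}+d^4))$ for each $j$. For small $\tau$ and large $J$, the second sum in (\ref{work}) is therefore at least $cN\eps^3\delta^{m+3}$.

In case II take $z_j=O_j+\frac\eps2e_3$ for all $j$. Then $u-\Pi_ju=\varsigma(\nabla h_m)(x-O_j)$, and (\ref{ecc}) gives
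\[
b_j(u-\Pi_ju,u)=(\tau\eps)^3\varsigma\,\big\{4\alpha(\eps/2)^m+O((\tau+\varsigma)\eps^m)\big\}.
\]
For small $\tau$ and $\varsigma$, the first sum in (\ref{work}) is at least $cN\eps^{m+3}$. The second is $O(N\eps^3\delta^{m+3})$ and is absorbed if $C_1$ is large.

We choose $\tau,\varsigma,J$ first, then $C_1$, and finally take $\delta$ and $d$ small. In both cases $\int f\cdot R_N\,dx\ge cN\eps^3\rho_m\ge c\delta^3\rho_m$. Since $\|f\|_{L_1}\le C$, part (a) of Theorem \ref{sharp} is proved.

\subsection{Two cavities: the rate of convergence in $m$}\label{rate}

Let $\theta=\delta$, $u_0=u_P$, $O_1=0$, $O_2=2de_3$ and $\omega_1=B_1(\eps)$. Let $\omega_2$ be the ball of radius $\tau\eps$ centred at $(2d-\eps+\tau\eps)e_3$, where $\tau$ is so small that
\[
(1-\tau)\eps/\kappa'>2d-\eps+2\tau\eps .
\]
Suppose that $\|e(R_N)\|_{L_2}=O(\kappa'^{\,m})$ for some choice of coefficients. By Lemma \ref{low} and Korn's inequality, $v_1$ is within $O(\kappa'^{\,m})$ in $L_2(\omega_1)$ of a polynomial of degree at most $m$. By interior estimates and Lemma \ref{taylor}, the homogeneous part of $v_1$ of degree $m+1$ is then $O(\kappa'^{\,m})$ on $B_1((1-\tau)\eps)$. Hence $v_1$ extends to a regular field in $B_1((1-\tau)\eps/\kappa')$, a ball that contains $\overline{\omega_2}$.

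Now $v_1=u+K_{11}v_1+Z_2v_2$ differs from $Q_2v_2$ by a field that is regular in the unit ball. By analyticity, $Q_2v_2$ extends to a decaying regular field in $\R^3$, so it vanishes. Then $T_nv_2=0$ on $\partial\omega_2$, and $v_2$ is rigid.

It follows that $u+Z_1v_1$ is rigid near $\omega_2$, and so, by analyticity, in $\{\eps<|x|<1\}$. Then $Q_1v_1$ also extends to $\R^3$ and vanishes, so $v_1$ is rigid and $Z_1v_1=0$. Thus $u$ is rigid near $\omega_2$, which contradicts $e(u)=P$. Theorem \ref{sharp} is proved.\qed

\section{Concluding remarks}\label{s9}

For every ratio $\eps/d<1$, a finite algebraic system determines the displacement with a geometrically small error. The order needed for a given relative accuracy in energy does not depend on $N$. By (\ref{S}), a further increase of the order proportional to $\log N$ gives the same accuracy for the maximum of the stress. For the dipole formula of \cite{MMN}, with $\ell\asymp1$ and $\eps/d$ small, Theorem \ref{main} supplies the uniform bound
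\[
\sup_{\Omega_N}|R_N|\le C\,\big(\eps^2+\eps^4d^{-3}+\eps^7d^{-7}\big)\,U .
\]

Two questions are not settled here. First, (\ref{U}) is proved only for small $\eps/d$; for larger ratios our bound has the factor $\eps N^{1/2}$. To extend (\ref{U}) one would have to show that $u_N$ is bounded independently of $N$ in dense clouds. Since elliptic systems with rough coefficients can have unbounded solutions \cite{DG}, this may be false. Second, the exponent in (\ref{S}) is determined only up to a constant factor.

\section*{Appendix A: Taylor remainders of regular fields}

\begin{lem}\label{taylor}
Let $t>1$, and let $h$ be bounded and biharmonic in $\{|x|<tR\}$. Let $h^{(n)}$ be the homogeneous part of degree $n$ of its Taylor series at the origin. Then, for $n\ge0$ and $0<r\le R$,
\[
\sup_{|x|\le R}|h^{(n)}|\le Ct^{-n/2}\sup|h|,\qquad
\sup_{|x|\le r}\Big|h-\sum_{i<n}h^{(i)}\Big|\le C(r/R)^n\sup|h| ,
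\]
where $C$ depends only on $t$.
\end{lem}

\pf Let $R=1$. The function
\[
g(x)=\frac14\int_0^1\tau^{1/2}(\Delta h)(\tau x)\,d\tau
\]
is harmonic, and $\Delta(|x|^2g)=6g+4x\cdot\nabla g=\Delta h$. Hence $h-|x|^2g$ is harmonic too; this is Almansi's decomposition. By interior estimates, both harmonic functions are bounded by $C\sup|h|$ for $|x|\le t^{3/4}$.

A harmonic function in a ball is the sum of its homogeneous parts, and the part of degree $n$ is bounded there by $2n+1$ times the supremum of the function. Therefore
\[
\sup_{|x|\le1}|h^{(n)}|\le C(2n+1)t^{-3n/4}\sup|h|\le Ct^{-n/2}\sup|h| .
\]
The second estimate follows by homogeneity and summation.\qed

\noindent\emph{Proof of $(\ref{tail})$.} The components of a regular field and all their derivatives are biharmonic. Take $r=t\eps$ and $R=t\eps/\varkappa$. The lemma, applied to $e(v)$ with $n=m$, gives the first inequality. For the second, apply it to $\nabla e(v)$ with $n=m-1$, and use the fact that $e(v-\Pi_jv)$ vanishes at $O_j$.\qed

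\section*{Appendix B: Proof of (\ref{CZ})}

For a symmetric matrix field $F\in L_2(\Omega)$, let $w\in H_0^1(\Omega)$ solve $a_\Omega(w,\phi)=\int_\Omega F:e(\phi)\,dx$ for all $\phi\in H_0^1(\Omega)$. Put $\mathcal TF=e(w)$. The operator $\mathcal T$ is bounded and self-adjoint in $L_2$. Off the diagonal it has the kernel $\mathcal K(x,z)$ obtained by taking the strain of $G$ in both variables. By (\ref{G}),
\[
|\mathcal K|\le C|x-z|^{-3},\qquad |\nabla_{x,z}\mathcal K|\le C|x-z|^{-4}.
\]
The smooth domain $\Omega$ is a space of homogeneous type, and its inner distance is comparable to the Euclidean one. By the Calder\'on--Zygmund theorem on such spaces \cite{CW}, an $L_2$-bounded operator with these kernel estimates is of weak type $(1,1)$. Interpolation and duality give
\[
\|\mathcal T\|_{L_s\to L_s}\le Cs,\qquad 2\le s<\infty .
\]

Given $w\in X$, define symmetric matrices $\mathfrak m_k$ by $\mathfrak m_k:E=b_k(w_k,Ex)$ for all symmetric $E$. By (\ref{b}), $|\mathfrak m_k|\le C\eps^3[w_k]_k$. The field $(K^{(1)}w)_j$ is linear, with strain
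\[
\sum_{k\ne j}\mathcal K(O_j,O_k)\,\mathfrak m_k+O(\ell^{-3}|\mathfrak m_j|).
\]
Let $F$ equal $\mathfrak m_k/|B_k(d/2)|$ on each ball $B_k(d/2)$, and zero elsewhere. Let $a_j$ be the mean of $\mathcal TF$ over $B_j(d/2)$. H\"older's inequality and the bound for $\mathcal T$ give $\|a\|_{\ell^s}\le Csd^{-3}\|\mathfrak m\|_{\ell^s}$.

We use the $L_2$ bound for the contribution of $B_j(d/2)$ itself, and the estimate of $\nabla\mathcal K$ for the other balls. This gives
\[
\Big|a_j-\sum_{k\ne j}\mathcal K(O_j,O_k)\,\mathfrak m_k\Big|\le Cd^{-3}|\mathfrak m_j|+Cd\sum_{k\ne j}r_{jk}^{-4}|\mathfrak m_k| .
\]
By Schur's test and (\ref{sums}), $\|K^{(1)}\|_s\le Cs\delta^3$. Lemma \ref{trunc} with $m=1$ gives $\|K-K^{(1)}\|_s\le C\delta^4$, and (\ref{CZ}) follows.\qed

\begin{thebibliography}{99}

\bibitem{AK} H. Ammari and H. Kang, \emph{Polarization and Moment Tensors}, Springer, New York (2007).

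\bibitem{CS} D. P. Challa and M. Sini, ``The Foldy--Lax approximation of the scattered waves by many small bodies for the Lam\'e system,'' arXiv:1308.3072.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. \textbf{242}, Springer (1971).

\bibitem{DG} E. De Giorgi, ``Un esempio di estremali discontinue per un problema variazionale di tipo ellittico,'' \emph{Boll. Un. Mat. Ital.} (4) \textbf{1}, 135--137 (1968).

\bibitem{FDW} B. Fitzpatrick, E. De Sena and T. van Waterschoot, ``On the convergence of the multipole expansion method,'' arXiv:2009.12143.

\bibitem{GH} D. G\'erard-Varet and M. Hillairet, ``Analysis of the viscosity of dilute suspensions beyond Einstein's formula,'' \emph{Arch. Ration. Mech. Anal.} \textbf{238} (2020).

\bibitem{HS} M. Hassan and B. Stamm, ``An integral equation formulation of the $N$-body dielectric spheres problem. Part I: Numerical analysis,'' arXiv:1902.01315.

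\bibitem{HW} M. Hillairet and D. Wu, ``Effective viscosity of a polydispersed suspension,'' arXiv:1905.12306.

\bibitem{Hofer} R. M. H\"ofer, ``Convergence of the method of reflections for particle suspensions in Stokes flows,'' arXiv:1912.04388.

\bibitem{MM} V. Maz'ya and A. Movchan, ``Asymptotic treatment of perforated domains without homogenization,'' \emph{Math. Nachr.} \textbf{283}, 104--125 (2010).

\bibitem{MMN11} V. Maz'ya, A. Movchan and M. Nieves, ``Mesoscale asymptotic approximations to solutions of mixed boundary value problems in perforated domains,'' \emph{Multiscale Model. Simul.} \textbf{9}, 424--448 (2011).

\bibitem{book} V. Maz'ya, A. Movchan and M. Nieves, \emph{Green's Kernels and Meso-Scale Approximations in Perforated Domains}, Lecture Notes in Math. \textbf{2077}, Springer (2013).

\bibitem{MMN14} V. Maz'ya, A. Movchan and M. Nieves, ``Mesoscale approximations for solutions of the Dirichlet problem in a perforated elastic body,'' \emph{J. Math. Sci.} \textbf{202}, 215--254 (2014).

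\bibitem{MMN} V. G. Maz'ya, A. B. Movchan and M. J. Nieves, ``Meso-scale models and approximate solutions for solids containing clouds of voids,'' arXiv:1501.07524.

\bibitem{Meyers} N. G. Meyers, ``An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations,'' \emph{Ann. Scuola Norm. Sup. Pisa} (3) \textbf{17}, 189--206 (1963).

\bibitem{NS} B. Niethammer and R. Schubert, ``A local version of Einstein's formula for the effective viscosity of suspensions,'' arXiv:1903.08554.

\bibitem{Nieves} M. J. Nieves, ``Asymptotic analysis of solutions to transmission problems in solids with many inclusions,'' \emph{SIAM J. Appl. Math.} \textbf{77}, 1417--1443 (2017).

\bibitem{Sol} V. A. Solonnikov, ``On Green's matrices for elliptic boundary value problems. I,'' \emph{Trudy Mat. Inst. Steklov} \textbf{110}, 107--145 (1970).

\bibitem{SX} B. Stamm and S. Xiang, ``Boundary integral equations for isotropic linear elasticity,'' arXiv:1902.02264.

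\bibitem{Waterman} P. C. Waterman, ``Matrix formulation of electromagnetic scattering,'' \emph{Proc. IEEE} \textbf{53}, 805--812 (1965).

\bibitem{ZL} J. Zhang and J. Lai, ``Spectral convergence of the multipole expansion method for acoustic scattering in three dimensions,'' arXiv:2608.26884.

\end{thebibliography}

\end{document}
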